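\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Qu}[Th]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{The cup form of projective threefolds with $b_2=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cup form, binary cubic form, projective threefold, simply connected 6-manifold, toric hypersurface}
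\subjclass[2020]{Primary 14J30, 14F45; Secondary 11E76, 14M25, 32J27}

\begin{abstract}
We prove that every nondegenerate integral binary cubic form satisfying Wu's congruence is the cup form of a simply connected smooth projective threefold. This solves the realization problem of Okonek and Van de Ven for projective and K\"ahler threefolds with second Betti number two. As an application, we determine the integral cohomology rings of the simply connected ones with torsion-free homology, up to connected sums with $S^3\times S^3$.
\end{abstract}

\maketitle

\section{Introduction}

A closed oriented $6$-manifold $X$ carries a symmetric trilinear form
$$F(\la,\mu,\nu)=\langle \la\cup\mu\cup\nu,[X]\rangle$$
on the lattice $\La=H^2(X,\Z)/\text{torsion}$, called its {\it cup form}. It is the main invariant in the classification of simply connected $6$-manifolds by Wall \cite{Wall} and Jupp \cite{Jupp}. Throughout, a {\it cubic form} on a lattice $\La$ means a symmetric trilinear form with integer values. If $\La$ has rank two and $e_1,e_2$ is a basis, then
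\begin{equation}\label{e:coeff}
F(\la,\la,\la)=Ax^3+3Bx^2y+3Cxy^2+Dy^3\quad\text{for }\la=xe_1+ye_2,
\end{equation}
where $A,B,C,D$ are integers. We write $F=(A,B,C,D)$.

Two classical theorems restrict the cup form of a compact K\"ahler threefold. Wu's formula shows that $w=c_1(X)$ satisfies
\begin{equation}\label{e:wu}
F(\la,\la,\mu)+F(\la,\mu,\mu)\equiv F(w,\la,\mu)\pmod 2\quad\text{for all }\la,\mu\in\La.
\end{equation}
A class $w\in\La/2\La$ with this property is called {\it characteristic}. The hard Lefschetz theorem shows that $F$ is {\it nondegenerate}, by which we mean that $F(\la,\cdot,\cdot)\neq 0$ for $\la\neq0$. In rank two, these restrictions read
\begin{equation}\label{e:conditions}
AD(B+C)\equiv 0\pmod 2,\qquad \rk\begin{pmatrix}A&B&C\\ B&C&D\end{pmatrix}=2.
\end{equation}

Okonek and Van de Ven \cite{OV} began the systematic study of which cubic forms come from complex threefolds. For projective and K\"ahler threefolds their problem is the following.

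\begin{Prob}\label{Pr:main}
Determine the cubic forms which are cup forms of simply connected smooth projective, or compact K\"ahler, threefolds.
\end{Prob}

For $b_2=1$ the answer is given by hypersurfaces in $\PP^4$. For larger $b_2$, families of examples and obstructions were found in \cite{OV} and by Schmitt \cite{Sch96,Sch97}. More recent work uses the cup form to bound Chern numbers and to control birational contractions, see \cite{CT,ST,BCT}. If one allows a multiple of the form and additional classes in $H^2$, then binary forms with positive log-concave coefficients are realized by a theorem of Huh \cite{Huh}, an algebraic counterpart of a result of Shephard \cite{She}. Problem~\ref{Pr:main} allows neither, and to our knowledge it has been open for every $b_2\geq 2$.

We solve it for $b_2=2$. We show that a binary cubic form is the cup form of a simply connected smooth projective threefold if and only if it satisfies \eqref{e:conditions}, see Corollary~\ref{C:main}. More precisely, by Theorem~\ref{T:main} we can also prescribe the Stiefel--Whitney class $w_2$ and two K\"ahler classes, subject only to Wu's formula, positivity, and the Hodge index inequalities.

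The threefolds are hypersurfaces in singular toric fourfolds, or in double covers of such fourfolds, and they miss the singular points. Weighted projective spaces are used in this way in Picard number one, following Mori \cite{Mori}. We take the six weights of the fourfold to be two triples of vectors on which $F$ vanishes. Then $F$ is the intersection form of a unique rational divisor class, and the integrality of $F$ forces this class to be Cartier (Lemma~\ref{L:degree}). This is why no multiple of $F$ is needed. Suitable weights are found in Section~\ref{S:forms}, and the threefolds are built in Section~\ref{S:main}. Section~\ref{S:application} contains consequences for cohomology rings and for ample divisors, and Section~\ref{S:conclusion} lists what remains open.

\section{Preliminaries}\label{S:prelim}

This section sets up the toric fourfolds that we use. We work over $\C$ and refer to \cite{CLS} for toric geometry. From now on $\La$ has rank two, $F$ is a cubic form on $\La$, and $[\la,\mu]$ is the determinant of $\la,\mu\in\La_\R$ with respect to an orientation of $\La$.

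Consider a sextuple $(u_1,u_2,u_3;v_1,v_2,v_3)$ of vectors in $\La_\R$, called {\it weights}, and put $m_{ij}=[u_i,v_j]$. A {\it mixed triple} is one of the $18$ triples of weights containing both a $u_i$ and a $v_j$. The sextuple is {\it adapted} to $F$ if
\begin{equation}\label{e:null}
F(u_1,u_2,u_3)=F(v_1,v_2,v_3)=0,
\end{equation}
all $m_{ij}$ are positive, and $F$ is positive on every mixed triple. The inequalities $m_{ij}>0$ say that the weights lie in an open half-plane, in which the $u_i$ precede the $v_j$. Hence the {\it chamber}
$$\cC=\{c\in\La_\R : [u_i,c]>0\text{ and }[c,v_j]>0\text{ for all }i,j\}$$
is the non-empty open cone between the last $u_i$ and the first $v_j$. A sextuple in $\La$ is {\it free} if every mixed triple generates $\La$. It is {\it almost free} if this holds with exactly one exception, and the exceptional triple generates a subgroup $\La'$ of index two. In both cases any four of the weights generate $\La$.

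For the rest of this section, fix an adapted sextuple which is free or almost free. Give the variables $x_i$ and $y_j$ the degrees $u_i$ and $v_j$. The torus $T=\Hom(\La,\C^*)$ then acts on $U=(\C^3\setminus0)\times(\C^3\setminus0)$. The stabilizer of a point is dual to the quotient of $\La$ by the degrees of its non-zero coordinates. The quotient $Y=U/T$ is a projective simplicial toric fourfold with class group $\La$ and ample cone $\cC$, see \cite[Ch.~5, 14, 15]{CLS}. It has nine torus-fixed points $p_{ij}$, where only $x_i$ and $y_j$ are non-zero. Let $Y^\circ$ be their complement and let $U^\circ\subset U$ be its preimage.

Write $\{i,i',i''\}=\{j,j',j''\}=\{1,2,3\}$. The intersection numbers on $Y$ satisfy
\begin{equation}\label{e:toric}
(u_1\cdot u_2\cdot u_3\cdot\la)=(v_1\cdot v_2\cdot v_3\cdot\la)=0,\qquad
(u_{i'}\cdot u_{i''}\cdot v_{j'}\cdot v_{j''})=\frac1{m_{ij}},
\end{equation}
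see \cite[Sec.~12.5]{CLS}. Here $m_{ij}$ appears as the multiplicity of the cone corresponding to $p_{ij}$.

\begin{Lem}\label{L:degree}
There is a unique $d\in\La_\Q$ such that $F(\la,\mu,\nu)=(d\cdot\la\cdot\mu\cdot\nu)$ for all $\la,\mu,\nu$. For every choice of indices as above,
\begin{equation}\label{e:degree}
d=m_{i'j}F(u_{i''},v_{j'},v_{j''})\,u_i+m_{ij'}F(u_{i'},u_{i''},v_{j''})\,v_j.
\end{equation}
In particular, $d\in\Z_{>0}u_i+\Z_{>0}v_j$ for all $i,j$.
\end{Lem}

\begin{proof}
No $u_i$ is proportional to a $v_j$, so $u_1u_2u_3$ and $v_1v_2v_3$ are linearly independent in the four-dimensional space $\operatorname{Sym}^3\La_\Q$. Thus the rational symmetric trilinear forms satisfying \eqref{e:null} make up a two-dimensional space. By \eqref{e:toric}, intersecting with $d$ defines a linear map from $\La_\Q$ to this space. If $d=ku_i+lv_j$, then \eqref{e:toric} also gives
$$(d\cdot u_{i''}\cdot v_{j'}\cdot v_{j''})=\frac{k}{m_{i'j}},\qquad (d\cdot u_{i'}\cdot u_{i''}\cdot v_{j''})=\frac{l}{m_{ij'}}.$$
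So the map is injective, hence bijective, and \eqref{e:degree} follows.
\end{proof}

We will also need linear systems which are not Cartier. Call $c\in\La$ {\it rich} if, for every mixed triple, there are two distinct monomials of degree $c$ in the corresponding three variables. By Lemma~\ref{L:degree}, $d$ is rich.

\begin{Lem}\label{L:rich}
Let $c\in\La$ and put $M=\max m_{ij}$.
\begin{enumerate}
\item If $c$ is rich, then the monomials of degree $c$ define a morphism $Y^\circ\to\PP^N$ with finite fibers.
\item If $c$ lies in the subgroup generated by each mixed triple, and $[u_i,c]\geq 2M^2$ and $[c,v_j]\geq 2M^2$ for all $i,j$, then $c$ is rich.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Consider a torus orbit in $Y^\circ$ and the set $I$ of variables which do not vanish on it. Then $|I|\geq3$, and we can fix $x_i,y_j\in I$. Each further variable in $I$ forms a mixed triple with these two. This gives two monomials of degree $c$ which do not vanish on the orbit. Their ratio involves the further variable, because $u_i$ and $v_j$ are independent. We get $|I|-2$ independent characters on an orbit of dimension $|I|-2$. So the map is defined and has finite fibers on each of the finitely many orbits.

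(2) By symmetry it suffices to treat a triple $(u_i,v_j,v_k)$. The real solutions of $c=n_1u_i+n_2v_j+n_3v_k$ form a line parametrized by $n_3$. Since $c\in\cC$, they are non-negative for $0\leq n_3\leq [u_i,c]/m_{ik}$, and in particular for $0\leq n_3\leq 2m_{ij}$. An integer solution exists by assumption. The relation $[v_j,v_k]u_i-m_{ik}v_j+m_{ij}v_k=0$ allows us to change its coordinate $n_3$ by any multiple of $m_{ij}$. Hence at least two integer solutions are non-negative.
\end{proof}

The topology will be controlled by the Lefschetz theorem of Goresky and MacPherson \cite[Part II, Sec.~1.2 and 5.1]{GM}, which we state together with Bertini's theorem. The morphism need not be proper.

\begin{Th}\label{T:lefschetz}
Let $V$ be a connected smooth quasi-projective variety of dimension $n\geq2$ and let $\phi:V\to\PP^N$ be a morphism with finite fibers. For a general hyperplane $H$, the divisor $\phi^{-1}(H)$ is smooth and connected, and $\pi_k(\phi^{-1}(H))\to\pi_k(V)$ is an isomorphism for $k\leq n-2$.
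\end{Th}

We apply it to quotients $V=W/T$, where $T$ acts diagonally on an affine space, $W$ is the complement of a union of coordinate subspaces of codimension at least three, and the action on $W$ is free. Then $\pi_1(W)=\pi_2(W)=0$. The homotopy sequence of the principal bundle $W\to V$ gives
\begin{equation}\label{e:homotopy}
\pi_1(V)=0,\qquad \pi_2(V)\cong\pi_1(T)=\Hom(\La,\Z).
\end{equation}
It follows that $\La\cong H^2(V,\Z)$, where a character of $T$ is sent to the first Chern class of the associated line bundle.

\begin{Ex}\label{Ex:diagonal}
Let $F=(1,0,0,-3)$, which is the cubic $x^3-3y^3$. Take
$$(u_1,u_2,u_3)=\big((-3,-20),(5,1),(4,1)\big),\qquad (v_1,v_2,v_3)=\big((2,1),(3,2),(1,1)\big).$$
Then
$$(m_{ij})=\begin{pmatrix}37&54&17\\ 3&7&4\\ 2&5&3\end{pmatrix}.$$
The linear form $F(u_{i'},u_{i''},\cdot)$ equals $[u_i,\cdot]$ times $1,12,15$ for $i=1,2,3$, and $F(v_{j'},v_{j''},\cdot)$ equals $[\cdot,v_j]$ times $3,1,6$ for $j=1,2,3$. So the sextuple is adapted. It is free, since the entries in each row and each column of $(m_{ij})$ are pairwise coprime. Formula \eqref{e:degree} gives $d=333u_3+225v_1=(1782,558)$. By Proposition~\ref{P:hyper} below, a general hypersurface of this degree in $Y$ is smooth and has cup form $x^3-3y^3$.
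\end{Ex}

\section{Cubic forms}\label{S:forms}

In this section we describe binary cubic forms over $\R$ and modulo $2$. We then construct adapted sextuples whose mixed triples span modulo every odd prime.

Given $\alpha,\beta\in\La_\R$, let $A,B,C,D$ be the values of $F$ on $(\alpha,\alpha,\alpha)$, $(\alpha,\alpha,\beta)$, $(\alpha,\beta,\beta)$, $(\beta,\beta,\beta)$. We call $(\alpha,\beta)$ a {\it positive pair} if
\begin{equation}\label{e:positive}
A,B,C,D>0,\qquad B^2>AC,\qquad C^2>BD.
\end{equation}
The vectors of a positive pair are linearly independent. A compact K\"ahler threefold with $b_2=2$ has $h^{2,0}=0$, and by the Hodge index theorem any two independent K\"ahler classes on it form a positive pair.

\begin{Lem}\label{L:real}
A binary cubic form has a positive pair if and only if it is nondegenerate.
\end{Lem}

\begin{proof}
If $(\alpha,\beta)$ is a positive pair, then the bilinear form $F(\alpha,\cdot,\cdot)$ is nondegenerate, and hence so is $F$. Conversely, let $F$ be nondegenerate. The forms $F(h,\cdot,\cdot)$ with $h\in\La_\R$ fill a plane in the three-dimensional space of symmetric $2\times2$ matrices. The determinant is negative definite on the plane of traceless matrices, and the two planes share a line. So $\det F(h,\cdot,\cdot)<0$ for some $h$. After perturbing $h$ and possibly changing its sign, we also have $F(h,h,h)>0$. Any two independent vectors close to $h$ form a positive pair.
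\end{proof}

Let $F\neq0$, and let $F_0$ be $F$ divided by the greatest common divisor of its values. Define a symmetric bilinear product $\La\times\La\to\La$ by
$$[\la\circ\mu,\nu]=F_0(\la,\mu,\nu).$$
For $\xi=(u_1,u_2,v_1,v_2)$ put
$$S(\xi)=(u_1,\,u_2,\,u_1\circ u_2;\ v_1,\,v_2,\,-v_1\circ v_2).$$
This sextuple always satisfies \eqref{e:null}. The definition makes sense over $\R$, over $\C$, and modulo any prime.

There are $15$ non-zero symmetric trilinear forms on $\F_2^2$. The group $\operatorname{GL}_2(\F_2)$ permutes the vectors $e_1$, $e_2$, $e_3=e_1+e_2$ and has five orbits on these forms, listed in Table~\ref{Tab:two}. Indeed, the five representatives take the value $1$ on $0,1,2,2,3$ of the triples $(e_k,e_k,e_k)$, respectively, and only type IV is degenerate, so they are inequivalent. Their stabilizers have orders $6,1,2,2,3$, so the orbits exhaust all $15$ forms.

\begin{table}[ht]
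\begin{tabular}{c|c|c|c|c}
Type & $F_0 \bmod 2$ & Orbit size & Characteristic classes & $S(\xi)\bmod 2$\\ \hline
I & $(0,1,1,0)$ & $1$ & $0$ & $(e_1,e_1,e_1;\,e_2,e_2,e_2)$\\
II & $(0,1,0,0)$ & $6$ & $e_1$ & $(e_1,e_1,e_1;\,e_2,e_3,e_2)$\\
III & $(1,0,0,1)$ & $3$ & $0$ & $(e_3,e_3,e_3;\,e_1,e_1,e_2)$\\
IV & $(1,0,0,0)$ & $3$ & $0,\ e_2$ & $(e_1,e_3,e_2;\,e_1,e_3,e_2)$\\
V & $(1,1,0,1)$ & $2$ & none & $(e_1,e_1,e_3;\,e_2,e_2,e_1)$
\end{tabular}
\medskip
\caption{Primitive binary cubic forms modulo $2$}
\label{Tab:two}
\end{table}

For a form $(A,B,C,D)$ and $w=ke_1+le_2$, the congruence \eqref{e:wu} says that
$$kA+lB\equiv0,\qquad kB+lC\equiv B+C,\qquad kC+lD\equiv0\pmod 2.$$
This gives the fourth column. The orbit of type V consists of $(1,1,0,1)$ and $(1,0,1,1)$, and every class is characteristic for a form which vanishes modulo $2$. So a characteristic class exists exactly when $AD(B+C)$ is even, as claimed in \eqref{e:conditions}.

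The last column records one choice of $\xi$ modulo $2$ for each type. To check it, note that if the linear form $F_0(\la,\mu,\cdot)$ is non-zero modulo $2$, then $\la\circ\mu$ is the non-zero vector in its kernel. In types I--IV every mixed triple spans $\La/2\La$. In type V the only exception is $(u_1,u_2,v_3)$.

The next proposition deals with all other primes and with the inequalities. Its last step is an elementary form of the principle that congruence conditions of codimension two can be avoided at all primes at once, cf.\ \cite{Eke}.

\begin{Prop}\label{P:weights}
Let $(\alpha,\beta)$ be a positive pair for $F$ with $[\alpha,\beta]>0$, and let $\xi_0\in\La^4$. There exist $\xi_1,\eta\in\La^4$ such that $S(\eta)$ is adapted and, for every large integer $t$, the point $\xi=\xi_1+t\eta$ has the following properties.
\begin{enumerate}
\item $\xi\equiv\xi_0\pmod 4$.
\item $S(\xi)$ is adapted and its chamber contains $\alpha$ and $\beta$.
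\item Every mixed triple of $S(\xi)$ spans $\La/p\La$ for every odd prime $p$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\it Step 1: the inequalities.} Let $\Omega\subset\La_\R^4$ be the set of $\xi$ satisfying (2). It is an open cone, and we claim that it is not empty. Since \eqref{e:positive} is an open condition, there is a positive pair $(\alpha',\beta')$ with $[\alpha',\beta']>0$ which spans a cone containing $\alpha$ and $\beta$ in its interior. Let $A,B,C,D$ be the four values attached to $(\alpha',\beta')$. Up to positive multiples of the weights,
$$S(\alpha',\alpha',\beta',\beta')=(\alpha',\,\alpha',\,B\alpha'-A\beta';\ \beta',\,\beta',\,C\beta'-D\alpha').$$
For the sextuple on the right, the numbers $m_{ij}/[\alpha',\beta']$ are $1$, $B$, $C$ and $BC-AD$. The values of $F$ on its mixed triples are
$$B,\quad C,\quad BC-AD,\quad B^2-AC,\quad C^2-BD,\quad C(B^2-AC),\quad B(C^2-BD).$$
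All these numbers are positive by \eqref{e:positive}. The chamber is the open cone spanned by $\alpha'$ and $\beta'$, which proves the claim.

\smallskip
\noindent{\it Step 2: one odd prime.} Say that $\xi$ is {\it good at $p$} if all mixed triples of $S(\xi)$ span $\La/p\La$. We show that such a $\xi$ exists for each odd $p$. We work modulo $p$, where it suffices to make the six weights non-zero with no three of them proportional.

Since $p$ is odd and $F_0\not\equiv0$, polarization gives a vector $\la$ with $\la\circ\la\neq0$. Put $q=F_0(\la,\cdot,\cdot)$ and $J\mu=\la\circ\mu$. If $J\mu\neq0$, then it spans the $q$-orthogonal complement of $\mu$.

If $\la,\mu,J\mu$ are pairwise independent for some $\mu$, we take $\xi=(\la,\mu,\la,\mu)$. Such a $\mu$ exists when $q$ has rank one: the radical of $q$ does not contain $\la$, and any $\mu$ outside the radical and the line of $\la$ will do. Suppose now that $q$ has rank two and there is no such $\mu$. Then $J$ induces an involution of $\PP^1(\F_p)$ which fixes all points other than those given by $\la$ and $J\la$. As $p+1\geq4$, there are two distinct such points, given by vectors $\mu$ and $\nu$. We take $\xi=(\la,\mu,\la,\nu)$.

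\smallskip
\noindent{\it Step 3: codimension two.} Let $Z\subset\La_\C^4\cong\C^8$ be the set of $\xi$ for which some mixed triple of $S(\xi)$ does not span $\La_\C$. We claim that $\dim Z\leq6$. By symmetry, it is enough to show that for $i<j$ the polynomials $[u_i,u_j]$, $[u_i,v_k]$, $[u_j,v_k]$ have no non-constant common factor.

The first polynomial is $[u_1,u_2]$ or $-F_0(u_1,u_2,u_i)$. It is non-zero and depends only on $u_1,u_2$, so a common factor would depend only on $u_1,u_2$. As $v_1,v_2$ vary, the values of $v_k$ span $\La_\C$. For $k=3$ this holds because $F$ is nondegenerate. Therefore $u_i$ would vanish on the hypersurface defined by the common factor. This is impossible, since $i\in\{1,2\}$.

\smallskip
\noindent{\it Step 4: all odd primes.} The lattice points of a congruence class which lie in a non-empty open cone are Zariski dense. So we can choose $\zeta\equiv\xi_0\pmod4$ outside $Z$. It is good at all odd primes outside a finite set $P$ of odd primes. By Step 3, the vectors $\eta_0$ for which $\zeta+\C\eta_0$ meets $Z$ lie in a hypersurface. By Steps 1 and 2 and the Chinese remainder theorem, there is an $\eta_0\in\Omega\cap4\La^4$ outside this hypersurface such that $\zeta+\eta_0$ is good at every $p\in P$.

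For each mixed triple of $S(\zeta+\tau\eta_0)$, the three determinants are polynomials in $\Z[\tau]$ with no common complex root. The ideal they generate therefore contains a non-zero integer. Hence there is a finite set $P'\supset P$ of odd primes such that $\zeta+\tau\eta_0$ is good at every odd $p\notin P'$, for every $\tau\in\Z$. Choose an integer $\tau$ which is $1$ modulo the primes in $P$ and $0$ modulo the primes in $P'\setminus P$, and put
$$\xi_1=\zeta+\tau\eta_0,\qquad \eta=\Big(\prod_{p\in P'}p\Big)\eta_0.$$
Then (1) and (3) hold for all $t$. Since $\eta\in\Omega$, property (2) holds for large $t$.
\end{proof}

\section{The cup form}\label{S:main}

We now build the threefolds and prove Theorem~\ref{T:main}. Given an adapted sextuple, we say that $X$ {\it realizes} $F$ if $X$ is a simply connected smooth projective threefold with torsion-free homology, equipped with an isomorphism $\La\cong H^2(X,\Z)$ which takes $F$ to the cup form and $\cC$ into the K\"ahler cone. We begin with the simpler of our two constructions. The class $d$ is the one from Lemma~\ref{L:degree}.

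\begin{Prop}\label{P:hyper}
For a free adapted sextuple, a general hypersurface $X\subset Y$ of degree $d$ realizes $F$. Its total Chern class is
\begin{equation}\label{e:chern1}
c(X)=\frac{1}{1+d}\prod_{i=1}^3(1+u_i)(1+v_i).
\end{equation}
\end{Prop}

\begin{proof}
By Lemma~\ref{L:degree}, for all $i,j$ there is a monomial of degree $d$ in $x_i$ and $y_j$. So $X$ misses the points $p_{ij}$ and is a projective subvariety of $Y^\circ$. The torus $T$ acts freely on $U^\circ$, hence $Y^\circ$ is smooth and satisfies \eqref{e:homotopy}. By Lemma~\ref{L:rich}(1) and Theorem~\ref{T:lefschetz}, $X$ is smooth and connected, and $X\subset Y^\circ$ induces isomorphisms on $\pi_1$ and $\pi_2$.

Thus $X$ is simply connected, $H_2(X,\Z)\cong\Hom(\La,\Z)$, and $H^2(X,\Z)\cong\La$. By Poincar\'e duality and universal coefficients, all homology groups of $X$ are torsion-free. The cup form is $(d\cdot\la\cdot\mu\cdot\nu)=F(\la,\mu,\nu)$, and the classes in $\cC$ are ample on $Y$, hence on $X$. Formula \eqref{e:chern1} follows from the Euler sequence on $Y^\circ$ and the normal sequence of $X$.
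\end{proof}

The notion of a free adapted sextuple does not change when $F$ is multiplied by a positive number. So if $F_0$ has type V, then Proposition~\ref{P:hyper} and Wu's formula show that no such sextuple exists, even when $F$ itself satisfies \eqref{e:conditions}. Our second construction covers these forms. It also lets us change $w_2$.

\begin{Prop}\label{P:double}
Consider an adapted sextuple which is free or almost free, and suppose that $d\in2\La$. Let $\psi$ be a monomial of degree $r$ and put $e=d/2-r$. Assume the following.
\begin{enumerate}
\item[(a)] The classes $d/2$ and $2e$ are rich.
\item[(b)] If the sextuple is almost free, then $e\notin\La'$.
\item[(c)] For each $(i,j)$, either $d/2\in\Z_{\geq0}u_i+\Z_{\geq0}v_j$, or else $2e\in\Z_{\geq0}u_i+\Z_{\geq0}v_j$ and $\psi$ involves no variables other than $x_i,y_j$.
\end{enumerate}
Let $z$ be a new variable of degree $e$, and let $f,g$ be general polynomials in the $x_i,y_j$ of degrees $d/2$ and $2e$. Then
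$$X=\{z^2=g,\ \ f+z\psi=0\}\subset(U\times\C)/T$$
realizes $F$, and
\begin{equation}\label{e:chern2}
c(X)=\frac{1+e}{(1+2e)(1+d/2)}\prod_{i=1}^3(1+u_i)(1+v_i).
\end{equation}
\end{Prop}

\begin{proof}
In the free case put $W=U^\circ\times\C$. In the almost free case, let $\Gamma\subset Y^\circ$ be the curve on which only the three variables of the exceptional triple are non-zero, and obtain $W$ from $U^\circ\times\C$ by removing the points over $\Gamma$ with $z=0$. By (b), $T$ acts freely on $W$. The complement of $W$ in $\C^7$ is a union of coordinate subspaces of codimension at least three. So $V=W/T$ is a smooth quasi-projective fivefold satisfying \eqref{e:homotopy}.

Let $Y'=\{z^2=g\}\subset(U\times\C)/T$. The projection $\pi:Y'\to Y$ is finite of degree two, so $Y'$ is projective. By (a) and Lemma~\ref{L:rich}(1), the monomials of degree $2e$ in the $x_i,y_j$, together with $z^2$, define a morphism on $V$ with finite fibers. By Theorem~\ref{T:lefschetz}, $V'=V\cap Y'$ is a smooth connected fourfold, and $V'\subset V$ induces isomorphisms on $\pi_1$ and $\pi_2$. Next, the monomials of degree $d/2$ in the $x_i,y_j$, together with $z\psi$, define a morphism on $V'$ with finite fibers. So $X\cap V'$ is smooth and connected, and its inclusion in $V'$ induces isomorphisms on $\pi_1$ and $\pi_2$.

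We claim that $X\subset V'$. The set $Y'\setminus V'$ consists of the points over the $p_{ij}$ and, in the almost free case, the points over the zeros of $g$ on $\Gamma$. It is finite because $2e$ is rich. So it suffices to check that none of its points is a base point of the second linear system. Over $\Gamma$ this holds because $d/2$ is rich. Over $p_{ij}$ we use (c). Either a monomial of degree $d/2$ is non-zero there, or both $g$ and $\psi$ are non-zero there, in which case $z\psi\neq0$. This proves the claim.

As in Proposition~\ref{P:hyper}, it follows that $X$ is a simply connected smooth projective threefold with torsion-free homology and $H^2(X,\Z)\cong\La$. It is a divisor of class $\pi^*(d/2)$ on $Y'$. By the projection formula its cup form is $2\,(\tfrac d2\cdot\la\cdot\mu\cdot\nu)=F(\la,\mu,\nu)$. Since $X\to Y$ is finite, the classes in $\cC$ are ample on $X$. The Euler sequence on $V$ and the normal sequence of $X$ give \eqref{e:chern2}.
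\end{proof}

\begin{Th}\label{T:main}
Let $F$ be a cubic form on a lattice $\La$ of rank two, let $w\in\La/2\La$ be a characteristic class, and let $(\alpha,\beta)$ be a positive pair. Then there exist a simply connected smooth projective threefold $X$ with torsion-free homology and an isomorphism $\La\cong H^2(X,\Z)$ under which $F$ is the cup form, $w=w_2(X)$, and $\alpha,\beta$ are K\"ahler classes. Moreover, $X$ can be chosen with $K_X$ ample and $b_3(X)$ arbitrarily large.
\end{Th}

\begin{proof}
Orient $\La$ so that $[\alpha,\beta]>0$. Choose a basis $e_1,e_2$ in which $F_0$ reduces to one of the forms in Table~\ref{Tab:two}, and choose $\xi_0\in\La^4$ such that $S(\xi_0)$ reduces to the sextuple in the same row. In type V we make two further choices. The stabilizer of that form is transitive on $\{e_1,e_2,e_3\}$, so we may assume that $w\in\{0,e_1\}$. We also take the first two entries of $\xi_0$ to be $e_1$ and $e_1+2e_2$.

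Apply Proposition~\ref{P:weights} and consider the adapted sextuple $S(\xi_1+t\eta)$ for a large integer $t$. Its chamber contains $\alpha$ and $\beta$. In types I--IV its mixed triples span modulo every prime, so it is free. In type V the same holds for all mixed triples except $(u_1,u_2,v_3)$. This triple generates a subgroup $\La'\subset\Z e_1+2\La$ whose index is a power of two. The index divides $[u_1,u_2]\equiv2\pmod4$. So $\La'=\Z e_1+2\La$ and the sextuple is almost free.

We record how the data grow with $t$. The weights $u_1,u_2,v_1,v_2$ divided by $t$, and $u_3,v_3$ divided by $t^2$, converge to the weights of $S(\eta)$. The right-hand side of \eqref{e:degree} is linear in each of the six weights, so $d/t^8$ converges to a vector $\hat d$. Passing to the limit in \eqref{e:degree} for all $i,j$, and using that $S(\eta)$ is adapted, we see that $\hat d$ lies in the chamber of $S(\eta)$.

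Let $r$ be the sum of any subfamily of the six weights, so that $r=O(t^2)$, and let $c$ be $d/2$ or $d-2r$. Then $[u_i,c]$ and $[c,v_j]$ are bounded below by a positive multiple of $t^9$, while $M^2=O(t^8)$. Hence, for large $t$,
\begin{equation}\label{e:large}
[u_i,c]\geq2M^2\quad\text{and}\quad[c,v_j]\geq2M^2\quad\text{for all }i,j.
\end{equation}
Let $\sigma$ be the sum of all six weights. By \eqref{e:chern1} and \eqref{e:chern2}, both constructions give
\begin{equation}\label{e:canonical}
K_X=d-\sigma-r,
\end{equation}
where $r=0$ in the first one. We now distinguish four cases. Note that if $F\not\equiv0\pmod2$, then $F\equiv F_0\pmod 2$, and type V is excluded by the existence of $w$.

\smallskip
\noindent{\it Case 1.} Let $F\not\equiv0\pmod2$ have type I, II or III. Take $X$ from Proposition~\ref{P:hyper}. The characteristic class of $F$ is unique, so $w_2(X)=w$.

\smallskip
\noindent{\it Case 2.} Let $F\not\equiv0\pmod2$ have type IV. Then $m_{33}$ is even, and $F$ is even on every triple containing $u_3$ or $v_3$. We claim that both coefficients in \eqref{e:degree} are even when $(i,j)\neq(3,3)$. Consider the coefficient $m_{ij'}F(u_{i'},u_{i''},v_{j''})$ of $v_j$. If $i\neq3$, then its second factor is even. If $i=3$, then $j\neq3$, and the choice $j'=3$ makes its first factor even. The coefficient of $u_i$ is treated in the same way. In particular, $d\in2\La$.

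Take $\psi=1$ if $w=0$, and $\psi=x_3$ if $w=e_2$. Then $2e=d-2r$ lies in $\Z u_3+\Z v_3$, and its coefficients are positive by \eqref{e:large}. So condition (c) of Proposition~\ref{P:double} holds. Condition (a) follows from \eqref{e:large} and Lemma~\ref{L:rich}(2), and (b) is vacuous. Since $\sigma\in2\La$, formula \eqref{e:canonical} gives $w_2(X)\equiv r\equiv w$.

\smallskip
\noindent{\it Case 3.} Let $F\equiv0\pmod2$, with $F_0$ of type I--IV. All coefficients in \eqref{e:degree} are even, so $d\in2\La$ and (c) holds. The weights span $\La/2\La$, so there is a square-free monomial $\psi$ of degree $r\equiv w+\sigma\pmod{2\La}$. Conditions (a) and (b) hold as in Case 2. Proposition~\ref{P:double} gives $X$ with $w_2(X)\equiv\sigma+r\equiv w$.

\smallskip
\noindent{\it Case 4.} Let $F\equiv0\pmod2$, with $F_0$ of type V. Again all coefficients in \eqref{e:degree} are even, so (c) holds and $d/2\in\Z u_1+\Z v_3\subset\La'$. Choose $\psi$ as in Case 3. We have $2e\in2\La\subset\La'$, so (a) follows from \eqref{e:large} and Lemma~\ref{L:rich}(2). By Table~\ref{Tab:two}, $\sigma\equiv e_2$. Since $w\in\{0,e_1\}$, we get $r\notin\La'$, and hence $e=d/2-r\notin\La'$. This is (b). Proposition~\ref{P:double} gives $X$ with $w_2(X)=w$.

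\smallskip
It remains to prove the last assertion. By \eqref{e:canonical}, $K_X/t^8$ converges to $\hat d$. For large $t$, both $K_X$ and $\hat d$ therefore lie in $\cC$. So $K_X$ is ample, and $F(\hat d,\hat d,\hat d)>0$ because $\hat d$ is a K\"ahler class. The weights are $O(t^2)$, and in the second construction $e=d/2+O(t^2)$. Thus \eqref{e:chern1} and \eqref{e:chern2} both give
$$6-b_3(X)=c_3(X)=-t^{24}\big(F(\hat d,\hat d,\hat d)+o(1)\big),$$
and $b_3(X)$ tends to infinity with $t$.
\end{proof}

\begin{Cor}\label{C:main}
For integers $A,B,C,D$ the following are equivalent.
\begin{enumerate}
\item The form $(A,B,C,D)$ is the cup form of a compact K\"ahler threefold.
\item It is the cup form of a simply connected smooth projective threefold with torsion-free homology and ample canonical class.
\item It satisfies \eqref{e:conditions}.
\end{enumerate}
\end{Cor}

\begin{proof}
Clearly (2) implies (1). Wu's formula and the hard Lefschetz theorem show that (1) implies (3). If (3) holds, then the form has a characteristic class by Table~\ref{Tab:two} and a positive pair by Lemma~\ref{L:real}. So (2) follows from Theorem~\ref{T:main}.
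\end{proof}

\section{Connection to $6$-manifolds and ample divisors}\label{S:application}

Theorem~\ref{T:main} controls more than the cup form. We give one consequence of prescribing $w_2$ and one of prescribing the K\"ahler classes.

\subsection{Cohomology rings} Let $N$ be a closed, oriented, simply connected smooth $6$-manifold with torsion-free homology. Poincar\'e duality identifies $H^4(N,\Z)$ with the dual of $H^2(N,\Z)$, and makes the pairing on $H^3(N,\Z)$ unimodular and alternating. Also $H^1(N,\Z)=H^5(N,\Z)=0$. So the oriented ring $H^*(N,\Z)$ is determined by the cup form and the even number $b_3(N)$. Let $N_k$ be the connected sum of $N$ with $k$ copies of $S^3\times S^3$. It has the same cup form and the same $w_2$ as $N$, and $b_3(N_k)=b_3(N)+2k$.

\begin{Th}\label{T:rings}
If $b_2(N)=2$, then the following are equivalent.
\begin{enumerate}
\item The cup form of $N$ is nondegenerate.
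\item Some $N_k$ has the rational cohomology ring of a compact K\"ahler threefold.
\item For infinitely many $k$, there exist a simply connected smooth projective threefold $X$ and an isomorphism of graded rings $H^*(N_k,\Z)\cong H^*(X,\Z)$ which preserves the orientation and $w_2$.
\end{enumerate}
\end{Th}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by the hard Lefschetz theorem. Assume (1). The class $w_2(N)$ is characteristic by Wu's formula. By Lemma~\ref{L:real} and Theorem~\ref{T:main}, there are threefolds $X$ with the cup form and $w_2$ of $N$, with torsion-free homology, and with arbitrarily large $b_3$. For those with $b_3(X)\geq b_3(N)$, take $k=(b_3(X)-b_3(N))/2$.
\end{proof}

\subsection{Ample divisors} The intersection numbers of two ample divisors on a threefold form a log-concave sequence. The following is an exact converse for divisors which form a basis of the second cohomology.

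\begin{Th}\label{T:ample}
Let $A,B,C,D$ be positive integers. There exist a smooth projective threefold $X$ and ample divisors $L_1,L_2$ forming a basis of $H^2(X,\Z)$, with
$$L_1^3=A,\qquad L_1^2L_2=B,\qquad L_1L_2^2=C,\qquad L_2^3=D,$$
if and only if $B^2>AC$, $C^2>BD$, and $AD(B+C)$ is even. In this case $X$ can be chosen simply connected.
\end{Th}

\begin{proof}
The conditions are necessary by the Hodge index theorem and Wu's formula. Conversely, apply Theorem~\ref{T:main} to $F=(A,B,C,D)$ with $\alpha=e_1$ and $\beta=e_2$. These are integral K\"ahler classes on $X$, so they are classes of ample divisors.
\end{proof}

For instance, $(1,2,2,1)$ and $(1,3,3,2)$ occur, whereas the strictly log-concave sequence $(1,3,2,1)$ does not.

\section{Conclusion}\label{S:conclusion}

For $b_2=2$, Wu's formula and the Hodge index theorem account for all restrictions on the cup form and $w_2$ of a projective threefold. Our argument does not settle Problem~\ref{Pr:main} for $b_2\geq3$. It relies on the fact that each equation in \eqref{e:null} can be solved for its third vector, with the other two chosen freely. For toric fourfolds of larger Picard number the corresponding equations are more restrictive, and we do not know how to find suitable rational solutions for an arbitrary form. The next case is the following.

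\begin{Qu}
Let $F$ be a cubic form of rank three which has a characteristic class. Suppose that $F(h,h,h)>0$ and $F(h,\cdot,\cdot)$ has signature $(1,2)$ for some real vector $h$. Is $F$ the cup form of a simply connected smooth projective threefold?
\end{Qu}

We also do not prescribe the remaining Wall--Jupp invariants, $b_3$ and $p_1$. Some growth of $b_3$ in Theorem~\ref{T:main} is unavoidable: by a theorem of Schreieder and Tasin \cite{ST}, spin threefolds of general type with bounded Betti numbers have only finitely many deformation types. The homotopy type depends on $p_1$ only modulo $48$, see \cite[Thm.~2]{OV}, so one may hope to strengthen Theorem~\ref{T:rings} as follows.

\begin{Qu}
Let $N$ be as in Theorem~\ref{T:rings}, with nondegenerate cup form. Is some $N_k$ homotopy equivalent to a smooth projective threefold?
\end{Qu}

\end{document}
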